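# The Dimension Threshold for the Subspace Orbit Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Subspace Orbit Problem asks whether some iterate $A^n\mathbf x$ lies in a given linear subspace. For orbits of inherent dimension $d$ and targets of dimension $t$, Bacik and Varonka proved decidability when $t$ is logarithmic in $d$, and Skolem-hardness when $t$ is linear in $d$. They asked where decidability begins.

We locate the boundary exactly, subject to the $p$-adic Schanuel Conjecture. For an explicit function $D(t)\sim t^{3/2}/3$, the problem is at least as hard as the Skolem Problem at order 5 when $t<d\le D(t)$, and it is decidable when $d>D(t)$. The conjecture is needed only for termination of the algorithm.

Without any conjecture, we prove decidability whenever $t$ is at most the square root of the dimension of the Zariski closure of the orbit. When that dimension is bounded, we prove decidability for $t$ up to a fixed power of $d$.

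## 1 Introduction

A *linear dynamical system* (LDS) is a pair $(A,\mathbf x)$ of a square matrix and a vector, here with algebraic entries. Its *orbit* is the sequence $\mathbf x,A\mathbf x,A^2\mathbf x,\dots$. Kannan and Lipton [11] gave a polynomial-time test for whether a rational orbit visits a given point, and proposed the following extension.

> **Subspace Orbit Problem.** The input is an LDS $(A,\mathbf x)$ and a linear subspace $S$. Is $A^n\mathbf x\in S$ for some $n\in\mathbb N$?

We call such an $n$ a *hitting time*. Chonev, Ouaknine and Worrell [7] solved the problem over $\mathbb Q$ for $\dim S\le 3$, and Everett [9] solved it under a geometric condition on the position of $S$. For hyperplanes it becomes a much older question about linear recurrence sequences (LRS).

> **Skolem Problem.** The input is an LRS $u$. Is $u_n=0$ for some $n\in\mathbb N$?

This is decidable up to order 4 [15, 16, 1]. Its restriction to rational sequences of order 5, written $\mathrm{Skolem}_{\mathbb Q}(5)$, is open. It remains open under the $p$-adic Schanuel Conjecture: the known conditional algorithms require the Skolem Conjecture [5] or a hypothesis of Cramér type [12].

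### The Reduced Subspace Orbit Problem

Following Bacik and Varonka [4], call an LDS in $\overline{\mathbb Q}^d$ *reduced* if every tail of its orbit spans $\overline{\mathbb Q}^d$ and no quotient of two distinct eigenvalues is a root of unity. They show that any orbit splits effectively into finitely many points and finitely many reduced orbits of one common dimension, its *inherent dimension*. We write $\mathrm{Orbit}(d,t)$ for the problem on reduced LDS of dimension $d$ with $\dim S=t<d$.

The guiding question of [4] is to find, for each $t$, the least $d$ at which $\mathrm{Orbit}(d,t)$ can be decided. That paper proves decidability for $t\le 2\log_3 d$ and for $(d,t)=(6,4),(9,5),(12,6)$. It also shows that an algorithm for all $t\le Cd$, for any $C>0$, would solve the Skolem Problem, and that $\mathrm{Skolem}_{\mathbb Q}(5)$ reduces to $\mathrm{Orbit}(8,6)$. Its decidability and hardness ranges are thus exponentially far apart.

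### Overview of the results

Let $e_1,e_2,\dots$ be the sequence
$$1;\quad 1;\quad 1,2;\quad 1,2;\quad 1,2,3;\quad 1,2,3;\quad 1,2,3,4;\quad\dots$$
whose $k$-th *run* is $1,2,\dots,\lceil k/2\rceil$. Put
$$D(t)=e_1+\dots+e_t .$$
Then $D(k^2)=1^2+\dots+k^2$, so $D(t)\sim t^{3/2}/3$.

**Theorem 1.** *Let $t<d$.*

*(a) If $d\le D(t)$, then $\mathrm{Skolem}_{\mathbb Q}(5)$ Turing-reduces to $\mathrm{Orbit}(d,t)$.*

*(b) If $d>D(t)$, then $\mathrm{Orbit}(d,t)$ is decidable, assuming the $p$-adic Schanuel Conjecture. One algorithm serves for all such pairs, and any answer it returns is correct unconditionally.*

*(c) Consider the LDS whose eigenvalue quotients, together with their complex conjugates, generate a group of rank at most 3. On this class, (a) still holds and (b) holds unconditionally.*

So the boundary lies at $t\sim(3d)^{2/3}$. Subject to the conjecture, every pair $(d,t)$ is classified, including the five pairs with $t\in\{5,6\}$ left undetermined in [4].

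| $t$ | 4 | 5 | 6 | 7 | 8 | 9 | 16 |
|---|---|---|---|---|---|---|---|
| hard up to $d=$ (Theorem 1(a)) | 5 | 6 | 8 | 9 | 11 | 14 | 30 |
| decidable from $d=$ (Theorem 1(b), conditional) | 6 | 7 | 9 | 10 | 12 | 15 | 31 |
| decidable from $d=$ ([4], unconditional) | 6 | 9 | 12 | 47 | 81 | 141 | 6561 |

We do not know how to remove the conjecture from (b) in general. Our second theorem gives polynomial ranges of decidability without it.

**Theorem 2.** *Let a reduced LDS have $m$ distinct eigenvalues, whose quotients generate a group of rank $s$. Let $\dim S=t\ge1$. The set of hitting times is finite and computable if*

*(i) $s>(t-1)^2$, or*

*(ii) $m>t^{\max(s,2)/2}$.*

The Zariski closure of the orbit has some dimension $\delta$ with $s\le\delta\le s+2$. Part (i) therefore covers $2\le t\le\sqrt\delta$. For multiplicatively independent eigenvalues it gives decidability up to $t=\sqrt d$, an exponential improvement on [4]. It is within a square of optimal, since there are hard instances with $t=s+1$ (Remark 16).

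An eigenvalue of multiplicity greater than $t$ makes the hitting times computable by Lemma 4. Hence part (ii) covers all $d>t^{1+\max(s,2)/2}$, which is a polynomial bound for each fixed $\delta$.

We build on several earlier ideas. From [4] we take two devices: combining the equations of $S$ until Baker's theorem applies, and obtaining hardness by multiplying one LRS by many monomials. Bacik, Ouaknine, Purser and Worrell [3] decide common zeros of coprime LRS under the $p$-adic Schanuel Conjecture (see also [2]). They remark that this settles many orbit instances, without determining which. Exploiting complex conjugation on roots of equal modulus goes back to [15, 16, 1].

There are two new ingredients. Proposition 13 is a sharp extremal inequality for common factors of the equations of $S$. Lemma 7 uses logarithmic differentials to bound the multiplicative rank that a subspace of dimension $t$ can support.

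## 2 Preliminaries

### Linear Recurrence Sequences

Regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C$. Let $\Gamma\le\overline{\mathbb Q}^\times$ be finitely generated, torsion-free and closed under complex conjugation. A *monomial* with *root* $\lambda\in\Gamma$ is a sequence $n^j\lambda^n$ with $j\in\mathbb N$.

Distinct monomials are linearly independent, and their span $R$ is a ring. A basis $\mu_1,\dots,\mu_g$ of $\Gamma$ can be computed [13], and it identifies $R$ with $\overline{\mathbb Q}[z,x_1^{\pm1},\dots,x_g^{\pm1}]$ via $z=n$ and $x_i=\mu_i^n$. Thus $R$ has effective unique factorisation, and its units are the sequences $c\lambda^n$ with $c\neq0$. Termwise conjugation $F\mapsto\overline F$ is an automorphism of $R$.

The *rank* of a finite non-empty set $\Lambda\subset\Gamma$ is the rank of the group generated by its quotients. For $F\ne0$, let $\Lambda(F)$ be the set of roots occurring in $F$, and let $\operatorname{rk}F$ be its rank. This is the dimension of the *Newton polytope* of $F$, the convex hull of $\Lambda(F)$ in $\Gamma\otimes\mathbb R$.

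A *weight* is a homomorphism $w:\Gamma\to\mathbb R$. Let $F^w$ be the sum of those terms of $F$ whose roots maximise $w$. Then $(FG)^w=F^wG^w$, and each face of the Newton polytope of $F$ is the Newton polytope of some $F^w$.

We write $\mathcal Z(\cdot)$ for the set of common zeros in $\mathbb N$ of a family of sequences. Such a set is *effectively bounded* if an upper bound for it can be computed from the input. In that case we can list it.

### From orbits to sequences

Let $(A,\mathbf x,S)$ be an instance of $\mathrm{Orbit}(d,t)$. Let $M$ consist of the $d$ sequences $n^j\lambda^n$, where $\lambda$ is an eigenvalue and $j$ is less than its multiplicity. The map sending a linear form $L$ to the sequence $L(A^n\mathbf x)$ is injective, because the orbit spans. It is therefore an isomorphism onto $\operatorname{span}M$. The forms vanishing on $S$ correspond to a subspace
$$W\subseteq\operatorname{span}M\quad\text{of codimension }t,$$
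and the set of hitting times is $\mathcal Z(W)$.

Let $N$ be the order of the torsion subgroup of the group generated by the eigenvalues and their conjugates. We treat each residue class of $n$ modulo $N$ separately. This replaces every eigenvalue by its $N$-th power. Distinct eigenvalues stay distinct, so $d,t,m,s$ are unchanged. We may thus assume $M\subset R$.

### Linear forms in logarithms

Absolute values $|\cdot|_v$ on $\overline{\mathbb Q}$ are assumed to extend the usual or a $p$-adic absolute value on $\mathbb Q$. We write $F^v$ for $F^w$ with $w=\log|\cdot|_v$, and $F^\infty$ in the case of the complex modulus. Let $h$ be the absolute logarithmic height. By Kronecker's theorem, each $\gamma\in\Gamma\setminus\{1\}$ has $h(\gamma)>0$, and $|\gamma|_v\ne1$ for some $v$.

We use Baker's theorem in the following form, which is a consequence of the bounds of Matveev [14] and Yu [17].

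**Theorem 3.** *Let $\mu$ be algebraic with $|\mu|_v=1$, and let $k\geq1$. One can compute $C$ such that*
$$|\mu^n-\beta|_v\ge\exp\bigl(-C(1+h(\beta))\log n\bigr)$$
*for all $n\ge2$ and all algebraic $\beta\ne\mu^n$ of degree at most $k$.*

The next lemma is a variant of the classical arguments in [15, 16] and [6, §5.4].

**Lemma 4.** *Let $F\in R$ be non-zero. If $\operatorname{rk}F^v\le1$ for some $v$, then $\mathcal Z(F)$ is effectively bounded. This applies in particular when $\operatorname{rk}F\le2$.*

*Proof.* All constants below are computable. After multiplying by a unit, we have $F^v(n)=P(n,\mu^n)$ for a non-zero polynomial $P(z,y)$ and some $\mu$ with $|\mu|_v=1$. The other terms of $F$ are $O(\theta^n)$ in absolute value, for some $\theta<1$. Either $\mu\in\Gamma\setminus\{1\}$, or $P$ does not involve $y$.

For large $n$ write $P(n,y)=c(n)\prod_i(y-\beta_i)$, where $c$ is the leading coefficient of $P$ in $y$. The numbers $c(n)\neq0$ and $\beta_i$ have bounded degree and height $O(\log n)$. Since $h(\mu^n)=nh(\mu)$, we have $\mu^n\ne\beta_i$ for large $n$. Theorem 3 and Liouville's inequality give $|F^v(n)|_v\ge\exp(-O(\log^2n))$. So $F(n)\ne0$ beyond a computable index.

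If $\operatorname{rk}F=2$, choose $v$ non-constant on $\Lambda(F)$. Then $F^v$ corresponds to a proper face, so it has rank at most 1. ∎

### Coprime sequences

**The $p$-adic Schanuel Conjecture.** *If $\ell_1,\dots,\ell_k\in\mathbb C_p$ lie in the disc of convergence of $\exp$ and are linearly independent over $\mathbb Q$, then $\mathbb Q(\ell_1,\dots,\ell_k,\exp\ell_1,\dots,\exp\ell_k)$ has transcendence degree at least $k$.*

**Theorem 5** (Bacik, Ouaknine, Purser and Worrell [3]). *Assume this conjecture. If $F,G\in R$ are non-zero and coprime, then $\mathcal Z(F,G)$ is effectively bounded. The conjecture is needed only for termination.*

The statement in [3] concerns integer LRS. Appendix A gives the argument for algebraic ones.

## 3 Decidability

### 3.1 Unconditional bounds

For a finite set $\Lambda\subset\Gamma$, put $\langle\Lambda\rangle=\operatorname{span}\{\lambda^n:\lambda\in\Lambda\}$. If $\Lambda$ is any set of eigenvalues, then $W\cap\langle\Lambda\rangle$ has codimension at most $t$ in $\langle\Lambda\rangle$, and its zero set contains all hitting times. So in this subsection we assume only that $W\subseteq\langle\Lambda\rangle$ has codimension at most $t$.

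Fix $v$, and partition $\Lambda$ into *levels* according to the value of $|\cdot|_v$. For a level $J$, let $W_J\subseteq\langle J\rangle$ be the subspace consisting of $0$ and all $F^v$ with $0\neq F\in W$ and $F^v\in\langle J\rangle$. Let $t_J$ be its codimension in $\langle J\rangle$. Filtering $W$ by levels gives $\sum_J\dim W_J=\dim W$, so
$$\sum_J t_J\le t. \tag{3.1}$$

Fix $\lambda_0\in J$. Let $\Omega=\{\lambda/\lambda_0:\lambda\in J\}$, let $\Gamma_J$ be the group generated by $\Omega$, and let $R_J\subseteq R$ be the ring spanned by the sequences $\gamma^n$ with $\gamma\in\Gamma_J$.

Let $I_J$ be the ideal of $R_J$ generated by $\lambda_0^{-n}W_J$. If $v$ is the complex modulus, we also add the conjugates of these generators. They lie in $R_J$, because $\overline\gamma=\gamma^{-1}$ on $\Gamma_J$.

Call a prime ideal of $R_J$ *free* if it contains no binomial $\gamma^n-\beta$ with $\gamma\in\Gamma_J\setminus\{1\}$ and $\beta\in\overline{\mathbb Q}$.

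**Lemma 6.** *If no free prime contains $I_J$, then $\mathcal Z(W)$ is effectively bounded.*

*Proof.* Each of the finitely many minimal primes over $I_J$ contains a binomial as above. Hence $I_J$ contains a product $H$ of such binomials, possibly the empty product. By exhaustive search we find $H$ and an expression for it in terms of the generators.

Let $F\in W$ with $F^v\in\langle J\rangle$, and let $n\in\mathcal Z(W)$. Then $F^v(n)$ is cancelled by terms from lower levels. So $|\lambda_0^{-n}F^v(n)|_v=O(\theta^n)$ for a computable $\theta<1$. In the complex case the conjugate has the same modulus. Every element of $R_J$ is bounded for $|\cdot|_v$, and therefore $|H(n)|_v=O(\theta^n)$ on $\mathcal Z(W)$.

On the other hand, Theorem 3 gives $|H(n)|_v\ge n^{-O(1)}$ beyond a computable index. Comparing the two bounds proves the lemma. ∎

**Lemma 7.** *Suppose that a free prime $\mathfrak p$ contains $I_J$, and let $\rho$ be the rank of $J$. Then $t_J\ge1$ and:*

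*(a) $|J|\le t_J^{\rho}$;*

*(b) if $v$ is the complex modulus and $|J|=\rho+1$, then $\rho\le(t_J-1)^2$.*

*Proof.* Let $K$ be the fraction field of $R_J/\mathfrak p$, and let $y_\gamma\in K^\times$ be the image of $\gamma^n$. The space $V=\operatorname{span}\{y_\omega:\omega\in\Omega\}$ contains $1$ and has dimension at most $t_J$. So $t_J\geq1$.

Take a normal projective variety with function field $K$. Each prime divisor $E$ on it defines a homomorphism $\gamma\mapsto\operatorname{ord}_E y_\gamma$ from $\Gamma_J$ to $\mathbb Z$. For $\gamma\ne1$ the function $y_\gamma$ is non-constant, because $\mathfrak p$ is free, and so it has a pole. We can therefore choose $E_1,\dots,E_\rho$ whose homomorphisms are linearly independent, and hence jointly injective.

(a) Functions with distinct orders along $E_i$ are linearly independent. So each of the $\rho$ homomorphisms takes at most $t_J$ values on $\Omega$.

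(b) The conjugate generators of $I_J$ show that $V'=\operatorname{span}\{y_\omega^{-1}:\omega\in\Omega\}$ also has dimension at most $t_J$. Let $U$ be the kernel of the multiplication map $V\otimes V'\to K$.

As $K$ is a field, $U$ contains no non-zero pure tensor. Thus $\mathbb P(U)$ misses the Segre variety, which has dimension $\dim V+\dim V'-2$. This gives Hopf's inequality
$$\dim U\le(\dim V-1)(\dim V'-1)\le(t_J-1)^2 .$$

The space $U$ contains the $\rho$ tensors
$$y_\omega\otimes y_\omega^{-1}-1\otimes1,\qquad\omega\in\Omega\setminus\{1\}.$$
The linear map $f\otimes g\mapsto g\,df$ sends them to the differentials $dy_\omega/y_\omega$. The residue of $dy_\omega/y_\omega$ along $E_i$ is $\operatorname{ord}_{E_i}y_\omega$. Since $\Omega\setminus\{1\}$ is a basis of $\Gamma_J$, the matrix of these residues is invertible. So the tensors are linearly independent, and $\rho\le\dim U$. ∎

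**Remark 8.** The use of $dy/y$ when both $y$ and $1/y$ satisfy linear constraints is reminiscent of a theorem of Harris and Sibuya [10].

The quadratic order in (b) cannot be improved, as Dixon's linkage [8] shows. For distinct positive integers $a_1,\dots,a_k,b_1,\dots,b_k$, consider the $k^2$ functions $\sqrt{a_j+\tau}+i\sqrt{b_l-\tau}$. They have constant modulus for small real $\tau$ and span a space of dimension at most $2k$. Their logarithmic derivatives $-i/(2\sqrt{a_j+\tau}\sqrt{b_l-\tau})$ are linearly independent.

*Proof of Theorem 2.* (i) Take for $\Lambda$ a set of $s+1$ eigenvalues of rank $s$, and use the complex modulus. Every level $J$ then has rank $|J|-1$.

Suppose that every level had $t_J\ge1$ and $|J|\le(t_J-1)^2+1$. The function $a\mapsto(a-1)^2+1$ is increasing and superadditive on the positive integers. So (3.1) would give $s+1\le(t-1)^2+1$, contrary to the hypothesis. Hence some level violates the conclusion of Lemma 7, and Lemma 6 applies to it.

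(ii) We show by induction on $s\ge2$ that $\mathcal Z(W)$ is effectively bounded whenever $\Lambda$ has rank at most $s$ and $|\Lambda|>t^{s/2}$. For $s=2$ we have $W\ne0$, and Lemma 4 applies.

Let $s\ge3$. By induction we may assume that $\Lambda$ has rank exactly $s$. Choose $v$ non-constant on $\Lambda$, so that every level has rank at most $s-1$. If some level $J$ has more than $t^{(s-1)/2}$ elements, apply the induction hypothesis to $W\cap\langle J\rangle$.

Otherwise, (3.1) yields a level with
$$t_J\,t^{(s-2)/2}<|J|\le t^{(s-1)/2}.$$
Then $t_J<\sqrt t$, and consequently $|J|>t_J^{s-1}$. This violates the conclusion of Lemma 7, so Lemma 6 applies. ∎

### 3.2 The threshold function

Put $l_k=\lceil k/2\rceil$, the length of the $k$-th run, with $l_0=0$. Note that $l_1+\dots+l_k=\lfloor(k+1)^2/4\rfloor$.

**Lemma 9.**

*(a) If $a,\rho\in\{1,\dots,t\}$ and $a\le(\rho+1)^2/4$, then $D(t-\rho)+a\le D(t)$.*

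*(b) For every real $\xi\ge1$ and every $t\in\mathbb N$,*
$$D(t)\ge\frac{\xi+1}{2}\,t-\frac{\xi^3}{6}-\frac{\xi^2}{8}.$$

*Proof.* (a) Let $e_t$ be the $c$-th entry of the $k$-th run. We have $l_{k-1}+l_k=k$, and run $k-2$, if it exists, has length $l_k-1$. So the $k$ entries ending at $e_t$ are
$$c,\dots,l_k-1;\qquad 1,\dots,l_{k-1};\qquad 1,\dots,c,$$
where the first two blocks may be empty. Their sum is
$$(1+\dots+(l_k-1))+(1+\dots+l_{k-1})+c=l_1+\dots+l_{k-1}+c=t.$$

If $\rho\ge k$, the last $\rho$ entries therefore sum to at least $t\ge a$.

If $\rho<k$, they omit the first displayed entry, so no value occurs among them more than twice. Their sum is then at least that of the first $\rho$ terms of $1,1,2,2,\dots$. This is $\lfloor(\rho+1)^2/4\rfloor\ge a$.

(b) A block $1,\dots,c$ contributes $c(\xi-c)/2$ to $\sum_{i\le t}\bigl(\frac{\xi+1}2-e_i\bigr)$. An incomplete final run thus contributes at most $\xi^2/8$.

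Each length occurs at most twice among the complete runs. With $k=\lfloor\xi\rfloor$ and $\eta=\sqrt{k(k+1)}\le k+\frac12$, they contribute at most
$$\sum_{l=1}^k l(\xi-l)=\frac{\eta^2\xi}{2}-\frac{\eta^2(2k+1)}{6}\le\frac{\eta^2\xi}{2}-\frac{\eta^3}{3}\le\frac{\xi^3}{6}.$$
The last step is the inequality $(\xi-\eta)^2(\xi+2\eta)\ge0$. ∎

### 3.3 Counting monomials modulo a common factor

For $0\neq F\in R$ and a finite set $M$ of monomials, let $r_F(M)$ be the dimension of the span of $M$ in $R/(F)$. The weight of a monomial means the weight of its root.

**Lemma 10.** *Let $w$ be non-constant on $\Lambda(F)$. Partition $M$ into non-empty slices $M_1,\dots,M_q$ of constant weight, in increasing order of weight. Put $a_i=|M_i|$ and $r_i=r_F(M_1\cup\dots\cup M_i)$, with $r_0=0$. Then*
$$a_i\le r_i\qquad\text{and}\qquad r_{i-1}+r_{F^w}(M_i)\le r_i. \tag{3.2}$$
*Moreover, for every $j$,*
$$r_F(M)\ge a_j+\sum_{i>j}r_{F^w}(M_i)+\sum_{i<j}r_{F^{-w}}(M_i). \tag{3.3}$$

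*Proof.* The difference between the largest and smallest weight of a root is additive under multiplication. So no non-zero multiple of $F$ lies in the span of a single slice, and $r_F(M_i)=a_i$.

Next let $B$ be a set of monomials of smaller weight than $M_i$ that is independent modulo $F$. Let $B'\subseteq M_i$ be independent modulo $F^w$. Suppose that a non-trivial combination $H$ of $B\cup B'$ is divisible by $F$. It must involve $B'$. Then $H^w$ is a non-zero combination of $B'$ divisible by $F^w$, which is impossible.

So adding $M_i$ to lower slices raises $r_F$ by at least $r_{F^w}(M_i)$. This proves (3.2). For (3.3), start from $M_j$, add the higher slices, and then add the lower ones using the weight $-w$. ∎

**Lemma 11.** *Let $\operatorname{rk}G\ge2$ and $r=r_G(M)$. Then $|M|\le r(r+1)/2$. If the Newton polytope of $G$ is centrally symmetric, then $|M|\le(r+1)^2/4$.*

*Proof.* Choose $w$ so that $G^w$ corresponds to an edge, and apply Lemma 10 to $G$. Every non-zero multiple of $G^w$ has at least two roots, so $r_{G^w}(M_i)\ge1$. By (3.2), the $r_i$ increase strictly up to $r$, and $a_i\le r_i$. Hence $|M|\le1+2+\dots+r$.

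In the symmetric case $G^{-w}$ also corresponds to an edge. Applying (3.3) to a largest slice $M_j$ gives $r+1\ge a_j+q$. Thus $|M|\le a_jq\le(r+1)^2/4$. ∎

**Definition 12.** A non-zero $F\in R$ is *critical* if $\overline F$ is a unit multiple of $F$, $\operatorname{rk}F\ge3$, and $\operatorname{rk}F^\infty\ge2$.

**Proposition 13.** *If $F$ is critical, then $|M|\le D(r_F(M))$ for every finite set $M$ of monomials.*

*Proof.* Assume $M\ne\varnothing$, and put $r=r_F(M)$ and $G=F^\infty$.

Conjugation preserves moduli, so $\overline G$ is a unit multiple of $G$. Hence $\overline{\Lambda(G)}=\nu\Lambda(G)$ for some $\nu\in\Gamma$. Also $\kappa=\lambda\overline\lambda\in\Gamma$ is the same for all $\lambda\in\Lambda(G)$. So $\Lambda(G)$ is invariant under $\lambda\mapsto\kappa\nu^{-1}\lambda^{-1}$, and the Newton polytope of $G$ is centrally symmetric.

*Case 1: $G\ne F$.* Apply Lemma 10 with $w=\log|\cdot|$, and put $\rho_i=r_G(M_i)\ge1$. Lemma 11 gives $a_i\le(\rho_i+1)^2/4$. By (3.2) we have $a_i\le r_i$ and $r_{i-1}\le r_i-\rho_i$. Lemma 9(a) now yields
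$$D(r_{i-1})+a_i\le D(r_i-\rho_i)+a_i\le D(r_i).$$
Summing over $i$ gives $|M|\le D(r)$.

*Case 2: $G=F$.* The Newton polytope of $F$ is centrally symmetric and has dimension at least 3. Choose $w$ so that $F^w$ corresponds to a facet. Then $F^w$ and $F^{-w}$ both have rank at least 2.

Let $M_j$ be a largest slice, and write $a_j=\xi(\xi+1)/2$ with $\xi\ge1$ real. For $i\ne j$, let $\rho_i$ be the term belonging to $M_i$ in (3.3). Lemma 11 and the maximality of $a_j$ give
$$a_i\le\min\Bigl\{\frac{\rho_i(\rho_i+1)}2,\ \frac{\xi(\xi+1)}2\Bigr\}\le\frac{\xi+1}{2}\,\rho_i .$$
By (3.3),
$$|M|\le a_j+\frac{\xi+1}{2}(r-a_j)=\frac{\xi+1}{2}\,r-\frac{\xi^3-\xi}{4}.$$
Combining this with Lemma 9(b), we obtain
$$|M|-D(r)\le-\frac{\xi^3}{12}+\frac{\xi^2}{8}+\frac{\xi}{4}=1-\frac{(\xi-2)^2(2\xi+5)+6\xi+4}{24}<1 .$$
The left-hand side is an integer, so it is at most 0. ∎

### 3.4 Deciding the problem above the threshold

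*Proof of Theorem 1(b).* Take $M$ and $W$ as in Section 2, so that $|M|=d>D(t)$ and $W\ne0$. Let $H$ be a greatest common divisor of the elements of $W$, and put $W'=H^{-1}W$. Then
$$\mathcal Z(W)=\mathcal Z(W')\cup\bigcup_F\mathcal Z(F),$$
where $F$ ranges over the irreducible factors of $H$.

Choose a non-zero $G_1\in W'$. For each of its finitely many irreducible factors, the multiples of that factor form a proper subspace of $W'$. So a search finds a non-zero $G_2\in W'$ coprime to $G_1$. Theorem 5 then bounds $\mathcal Z(W')$.

Now let $F$ be an irreducible factor of $H$. Since $W\subseteq(F)$, we have $r_F(M)\le t$, and therefore $D(r_F(M))<|M|$. By Proposition 13, $F$ is not critical. There are two possibilities.

- If $\operatorname{rk}F\le2$ or $\operatorname{rk}F^\infty\le1$, then Lemma 4 bounds $\mathcal Z(F)$.
- Otherwise $\overline F$ is not a unit multiple of $F$. Both are irreducible, so they are coprime. Theorem 5 bounds $\mathcal Z(F)=\mathcal Z(F,\overline F)$.

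It remains to test the finitely many candidate hitting times. ∎

*Proof of the decidability claim in Theorem 1(c).* Multiply $M$ and $W$ by $\lambda^{-n}$ for one eigenvalue $\lambda$. We may then take $\Gamma$ of rank $g\le3$. Only the uses of Theorem 5 need to be replaced.

If $g\le2$, then Lemma 4 applies to every non-zero element of $R$. Let $g=3$. By Gauss's lemma, two coprime elements of $R$ remain coprime in $\overline{\mathbb Q}(z,x_1,x_2)[x_3^{\pm1}]$. Clearing denominators in a Bézout identity gives a non-zero element of their ideal that does not involve $x_3$. It has rank at most 2, so Lemma 4 applies to it. ∎

## 4 Hardness

We first recover the known shape of the difficult sequences of order 5 (compare [4, Appendix B]).

**Lemma 14.** *$\mathrm{Skolem}_{\mathbb Q}(5)$ Turing-reduces to deciding whether a sequence*
$$F(n)=c_0+c_1X^n+c_2Y^n+c_3(XY)^n+c_4Z^n$$
*has a zero. Here the $c_i$ are non-zero algebraic numbers, and $X,Y,Z$ are multiplicatively independent algebraic numbers generating a group closed under conjugation.*

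*Proof.* Let $u$ be a rational LRS of order at most 5. Passing to residue classes, we may assume $u\in R$. The case $u=0$ is trivial. By Lemma 4 we may assume $\operatorname{rk}u\ge3$ and $\operatorname{rk}u^\infty\ge2$.

The roots of largest modulus are closed under conjugation. At most one of them is real, because $-1\notin\Gamma$. A set $\{\lambda,\overline\lambda,\pm|\lambda|\}$, with one choice of sign, has rank at most 1. So these roots include two conjugate pairs $\lambda_1,\overline\lambda_1,\lambda_2,\overline\lambda_2$.

As $\lambda_1\overline\lambda_1=\lambda_2\overline\lambda_2$, these four roots have rank at most 2. Hence there is a fifth root $\lambda_3$. It is real, and all five roots are simple.

Put $X=\lambda_1/\lambda_2$, $Y=\overline\lambda_1/\lambda_2$ and $Z=\lambda_3/\lambda_2$. Then $XY=\overline\lambda_2/\lambda_2$, so $F(n)=\lambda_2^{-n}u_n$ has the stated form. Independence follows from $\operatorname{rk}u\ge3$. Finally, $\overline X=X^{-1}$, $\overline Y=Y^{-1}$ and $\overline Z=Z/(XY)$. ∎

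The exponents of $F$ form the square pyramid
$$\Delta=\{(0,0,0),(1,0,0),(0,1,0),(1,1,0),(0,0,1)\}.$$

**Lemma 15.** *If $t<d\le D(t)$, there are $P,Q\subset\mathbb N^3$ with $|P|=d$, $|Q|=d-t$ and $Q+\Delta\subseteq P$.*

*Proof.* Enumerate $\mathbb N^2$ by listing, for $l=1,2,\dots$, first $(0,l-1),\dots,(l-1,l-1)$ and then $(l,0),\dots,(l,l-1)$. The $i$-th point $(a,b)$ satisfies $\min(a,b)+1=e_i$. The set $B$ of the first $t$ points is downward closed. Put
$$P=\{(a,b,j)\in\mathbb N^3:(a+j,b+j)\in B\},\qquad Q=\{(a,b,j)\in\mathbb N^3:(a,b,j+1)\in P\}.$$
A point $(a,b)\in B$ accounts for $\min(a,b)+1$ points of $P$. So $|P|=D(t)$ and $|Q|=D(t)-t$. Downward closure gives $Q+\Delta\subseteq P$. This settles $d=D(t)$.

To decrease $d$ by one, remove the lexicographically largest point $q$ from $Q$, and remove $q+(1,1,0)$ from $P$. The latter is the largest point of $Q+\Delta$ and arises only from $q$. So the inclusion is preserved, and we can repeat the step as often as needed. ∎

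*Proof of Theorem 1(a) and of the hardness claim in (c).* Take $F$ as in Lemma 14 and $P,Q$ as in Lemma 15. Let $A$ be the diagonal matrix with entries $X^aY^bZ^j$ for $(a,b,j)\in P$, and let $\mathbf x=(1,\dots,1)^\top$. Since $X,Y,Z$ are multiplicatively independent, this LDS is reduced of dimension $d$. It belongs to the class described in (c).

The $d-t$ sequences
$$(X^aY^bZ^j)^n\,F(n),\qquad(a,b,j)\in Q,$$
are linearly independent. Each is a linear form in $A^n\mathbf x$, because $Q+\Delta\subseteq P$. Let $S$ be the common kernel of these forms. Then $\dim S=t$, and $A^n\mathbf x\in S$ holds exactly when $F(n)=0$. ∎

**Remark 16.** Two variants of the construction are worth recording.

First, let $t=k^2$ and $d=D(t)$ with $k\ge2$, and multiply $A$ by $\lambda_2^{k-1}$. Its eigenvalues become the products of $k-1$ roots of $u$, with repetition allowed. The space $W$ is spanned by the sequences $\lambda^nu_n$, where $\lambda$ is a product of $k-2$ roots. Both $\operatorname{span}M$ and $W$ are Galois-stable, so the instance is rational after a change of basis. Hardness at $t\sim(3d)^{2/3}$ therefore already holds over $\mathbb Q$.

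Second, start from the instance with $(d,t)=(5,4)$, which has $s=3$. Add unconstrained coordinates with new multiplicatively independent eigenvalues. This gives hard instances with $t=s+1$ for every $s\ge3$.

## Appendix A: Common zeros of coprime sequences

We prove Theorem 5. The transcendence argument is that of [3].

Embed $\overline{\mathbb Q}$ in some $\mathbb C_p$ in which $\mu_1,\dots,\mu_g$ are units. Choose $N\geq1$ with $|\mu_i^N-1|_p\le p^{-2}$ for all $i$. The numbers $\ell_i=\log\mu_i^N$ are linearly independent over $\mathbb Q$, so the conjecture makes them algebraically independent.

Fix $0\le r<N$. The sequence $F(Nn+r)$ is interpolated on $\mathbb Z_p$ by
$$f_1(y)=F\bigl(Ny+r,\ \mu_1^r\exp(y\ell_1),\dots,\mu_g^r\exp(y\ell_g)\bigr).$$
Define $f_2$ from $G$ in the same way. Neither function vanishes identically. After scaling, all their Taylor coefficients at points of $\mathbb Z_p$ have absolute value at most 1.

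**Every common zero $y\in\mathbb Z_p$ is rational.** Coprime polynomials cut out a set of codimension at least 2. So the field $\mathbb Q(y,\exp(y\ell_1),\dots,\exp(y\ell_g))$ has transcendence degree at most $g-1$. Let $K$ be the field obtained by adjoining the $\ell_i$ to it. Then $\operatorname{trdeg}K\le2g-1$.

By the conjecture, the $2g$ numbers $\ell_i,y\ell_i$ are linearly dependent over $\mathbb Q$. Hence $y\,\alpha(\ell)=\beta(\ell)$ for rational linear forms $\alpha\ne0$ and $\beta$.

Suppose $y\notin\mathbb Q$. Then $\beta$ is not a multiple of $\alpha$, so $y$ is a transcendental element of $\mathbb Q(\ell_1,\dots,\ell_g)$. This improves the bound to $\operatorname{trdeg}K\le2g-2$.

Any second relation $y\,\alpha'(\ell)=\beta'(\ell)$ gives the polynomial identity $\beta\alpha'=\alpha\beta'$. By unique factorisation, it is a multiple of the first relation. So the numbers $\ell_i,y\ell_i$ span a $\mathbb Q$-space of dimension $2g-1$. The conjecture then gives $\operatorname{trdeg}K\ge2g-1$, a contradiction.

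**The algorithm.** Enumerate the points $y_0\in\mathbb Q\cap\mathbb Z_p$. For $i=1,2$, each Taylor coefficient of $f_i$ at $y_0$ is an explicit polynomial in $\ell_1,\dots,\ell_g$ with algebraic coefficients. Find the first one that is not the zero polynomial. Its value $c$ is non-zero by algebraic independence, and $p$-adic approximation confirms this and determines $|c|_p$. The disc $|y-y_0|_p<|c|_p$ then contains no zero of $f_i$, except possibly $y_0$.

These discs cover $\mathbb Z_p$. Each rational point is the centre of a disc. At an irrational point $y$ we have $f_i(y)\ne0$ for some $i$. Any rational $y_0$ with $|y-y_0|_p<|f_i(y)|_p$ then satisfies $|f_i(y_0)|_p=|f_i(y)|_p$, so its disc contains $y$.

By compactness, finitely many discs cover $\mathbb Z_p$, and we stop once we have such a cover. Every common zero is one of the finitely many centres. This conclusion is unconditional whenever the search stops. Repeating the search for each $r$ bounds $\mathcal Z(F,G)$. ∎
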